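\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Quasiconvex functions in arbitrary normed spaces]{Extendability of quasiconvex functions\\ in arbitrary normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
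Let $C$ be a closed convex, non-affine set of dimension at least two in a normed space $X$. We prove that all Lipschitz quasiconvex functions on $C$ have uniformly continuous quasiconvex extensions to $X$ if and only if $C$ is uniformly rotund in its affine hull. This solves a problem of De~Bernardi and Vesel\'y. We determine exactly the best modulus of continuity of the extensions; for $1$-Lipschitz functions on a Hilbert ball it is $\sqrt{2t}$ ($t\le2$). We also characterize, in every dimension, the existence of continuous and of merely quasiconvex extensions.
\end{abstract}

\maketitle

\section{Introduction}

A real function on a convex set is {\em quasiconvex} (QC) when each of its sub-level sets is convex. A Lipschitz convex function on a convex subset of a normed space $X$ always has a Lipschitz convex extension to $X$. For QC functions, C.A.~De~Bernardi and L.~Vesel\'y found that the shape of the domain is decisive. The next theorem summarizes their results for {\em convex bodies}, that is, closed convex proper subsets with interior points. The abbreviations UR and LUR stand for uniformly and locally uniformly rotund. Following \cite{DV}, we say that {\em ``$\mathcal P_1$ QC extends to $\mathcal P_2$ QC''} if every QC function on $C$ with the property $\mathcal P_1$ is the restriction of a real-valued QC function on $X$ with the property $\mathcal P_2$.

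\begin{theorem}[De~Bernardi and Vesel\'y]\label{T:old}
Let $C$ be a convex body in a normed space $X$ with $\dim X\ge2$.
\begin{enumerate}[(a)]
\item ``Lipschitz QC extends to Lipschitz QC'' is false {\em(\cite[Theorem~5.3]{DV})}.
\item If $X$ is complete and ``Lipschitz QC extends to continuous QC'', then $C$ is LUR {\em(\cite[Theorem~3.3]{DVex})}.
\item If $C$ is UR, then ``uniformly continuous QC extends to uniformly continuous QC'' {\em(\cite[Theorem~5.5]{DVuc})}.
\item Let $\dim X<\infty$. Then the converse of (c) holds. Moreover, ``Lipschitz QC extends to QC'' exactly when $C$ has no asymptotic directions, and ``Lipschitz QC extends to continuous QC'' exactly when, in addition, $C$ is rotund. In the last two statements ``Lipschitz'' can be replaced by ``continuous'' {\em(\cite[Theorems~9.5--9.7]{DV})}.
\end{enumerate}
\end{theorem}

Whether the converse of (c) holds in infinite dimension is posed as an open problem in \cite{DV}. We prove that it does (Theorem~\ref{T:charUC}), even for closed convex sets that are not assumed to have interior points. Behind this there is an exact formula. If $C$ is bounded, the best modulus of continuity that can be guaranteed for extensions of QC functions with a concave modulus $\omega$ is
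$$
\omega\circ\rho_C,
$$
where $\rho_C(t)$ measures the size of the slices of $C$ of depth $t$ (Theorem~\ref{T:charmod}). It follows that in (a) one cannot even obtain H\"older extensions with an exponent greater than $1/2$.

The other characterizations in (d) also have versions in arbitrary dimension, but these take a different form. The LUR property is equivalent to continuous extendability of {\em bounded} continuous QC functions (Theorem~\ref{T:charLUR}). The absence of asymptotic directions has to be replaced by boundedness of the sets $\mathrm{conv}(C\cup\{x\})\setminus C$ (Theorems~\ref{T:charQC} and~\ref{T:charC}). Finally, on every infinite-dimensional convex body some continuous QC function has no QC extension at all (Theorem~\ref{T:charall}). We also correct a statement of \cite{DV} about upper semicontinuous extensions (Remark~\ref{R:usc}).

Section~2 introduces the geometric notions. Section~3 contains the construction on which all the negative results rest, and its first two applications. Lower bounds for moduli of continuity are proved in Section~4, and unbounded continuous functions are treated in Section~5. The positive results are in Section~6. In Section~7 these pieces are assembled into the characterizations.

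\section{Preliminaries}

By $X$ we denote a real normed space, with closed unit ball $B_X$ and unit sphere $S_X$. We write $s^+=\max\{s,0\}$, $\inf\emptyset=+\infty$, $[f<\alpha]_E=\{x\in E:f(x)<\alpha\}$, and so on.

{\em In the whole paper, $C\subset X$ is a closed convex, non-affine set of (possibly infinite) dimension at least two. After a translation we assume that $0\in C$, and $Y$ denotes the subspace $\mathrm{aff}\,C$.} The subspace $Y$ need not be closed. The {\em relative interior} $\mathrm{int}_YC$ may be empty. For a convex body, $Y=X$.

For a function $f$ put $\omega_f(t)=\sup\{|f(x)-f(x')|:\|x-x'\|\le t\}$. A {\em modulus} is a continuous, concave, strictly increasing function $\omega$ on $[0,+\infty)$ with $\omega(0)=0$. It is well known that a uniformly continuous function $f$ on a convex set satisfies $\omega_f\le\omega$ for some modulus $\omega$. In particular, such $f$ is bounded on bounded sets.

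Let $\GG=\{g\in S_{X^*}:\|g|_Y\|=1\}$ and $\sigma(g)=\sup g(C)$. By the Hahn--Banach theorem, $\sigma(g)<+\infty$ for some $g\in\GG$, and
\begin{equation}\label{E:depth}
d(y,Y\setminus C)=\inf_{g\in\GG}\bigl(\sigma(g)-g(y)\bigr),\qquad y\in C.
\end{equation}
The {\em slices} of $C$ are the nonempty convex sets
$$
S(g,t)=[g>\sigma(g)-t]_C\qquad(g\in\GG,\ \sigma(g)<+\infty,\ t>0).
$$

\begin{definition}
For $y\in C$ and $\epsilon>0$ let
$$
\delta_C(y,\epsilon)=\inf\bigl\{d\bigl(\tfrac{y+z}2,Y\setminus C\bigr):z\in C,\ \|y-z\|\ge\epsilon\bigr\}
$$
and $\delta_C(\epsilon)=\inf_{y\in C}\delta_C(y,\epsilon)$. We call $C$ {\em relatively LUR} if all the numbers $\delta_C(y,\epsilon)$ are positive, and {\em relatively UR} if all the numbers $\delta_C(\epsilon)$ are positive.
\end{definition}

Both properties force $\mathrm{int}_YC\ne\emptyset$. For convex bodies they are the usual LUR and UR properties; see \cite[Section~7]{DV} and \cite{DVmod,DVloc} for equivalent definitions. In finite dimension, $C$ is relatively LUR if and only if it is {\em relatively rotund}, that is, its boundary in $Y$ contains no nontrivial segment.

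\begin{definition}
For $t,\eta>0$ let $\rho_C(t,\eta)$ be the supremum of $\|y-z\|$ over all $g\in\GG$ with $\sigma(g)<+\infty$, all $y\in S(g,t)$ and all $z\in S(g,\eta)$. Put
$$
\rho_C(t)=\inf_{\eta>0}\rho_C(t,\eta)=\lim_{\eta\to0^+}\rho_C(t,\eta)\in[0,+\infty].
$$
\end{definition}

By the triangle inequality,
\begin{equation}\label{E:diam}
\rho_C(t)\le\sup_g\,\mathrm{diam}\,S(g,t)\le2\rho_C(t).
\end{equation}

\begin{lemma}\label{L:rho}
\begin{enumerate}[(a)]
\item $\rho_C$ is non-decreasing, and $\rho_C(\lambda t)\ge\lambda\rho_C(t)$ for $0<\lambda<1$.
\item $\rho_C(t)>\epsilon\ \Rightarrow\ \delta_C(\epsilon)<t\ \Rightarrow\ \rho_C(2t)\ge\epsilon/2$.
\item $C$ is relatively UR if and only if $\rho_C(t)\to0$ as $t\to0^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Monotonicity is clear. Let $0<\mu<\lambda$ and $0<\eta<(\lambda-\mu)t$. If $y\in S(g,t)$ and $z\in S(g,\eta)$, then $z+\mu(y-z)\in S(g,\lambda t)$. Hence $\rho_C(\lambda t,\eta)\ge\mu\rho_C(t,\eta)$, and (a) follows.

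By \eqref{E:depth}, if $y,z\in S(g,t)$ then $d(\frac{y+z}2,Y\setminus C)<t$. Conversely, points $y,z\in C$ satisfying this inequality lie in a common slice $S(g,2t)$. Together with \eqref{E:diam} this gives (b), and (b) gives (c).
\end{proof}

For $x\in Y\setminus C$ consider the {\em remainder} (the word is borrowed from the literature on the drop property) and the set of {\em visible points},
$$
R(x)=\mathrm{conv}(C\cup\{x\})\setminus C,\qquad V(x)=\bigl\{v\in C:[x,v]\cap C=\{v\}\bigr\}.
$$
Every segment $[x,z]$ with $z\in C$ meets $V(x)$, and $R(x)=\bigcup_{v\in V(x)}[x,v)$.

\begin{definition}
The set $C$ has {\em bounded remainders} if $R(x)$, or equivalently $V(x)$, is bounded for each $x\in Y\setminus C$.
\end{definition}

A vector $v\in Y\setminus\{0\}$ is an {\em asymptotic direction} if, for some $x_0\in Y$, the half-line $\{x_0+sv:s\ge0\}$ misses $\mathrm{int}_YC$ and $d(x_0+sv,C)\to0$ as $s\to+\infty$. Part (b) of the next lemma essentially goes back to Gale and Klee \cite{GK}; compare \cite[Proposition~3.3]{DF}.

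\begin{lemma}\label{L:rem}
\begin{enumerate}[(a)]
\item If $C$ has bounded remainders, all its slices are bounded.
\item If $\dim Y<\infty$, then $C$ has bounded remainders if and only if it has no asymptotic directions.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $x\in Y$ and $g(x)>\sigma(g)+t$, then $\frac12(x+S(g,t))\subset R(x)$.

(b) Given a half-line as in the definition, there is $g\in\GG$ such that $g\ge\sigma(g)$ on it. Then $S(g,1)$ is unbounded, and (a) applies.

Conversely, let $v_n\in V(x)$ and $\|v_n\|\to\infty$. We may suppose that $(v_n-x)/\|v_n-x\|\to v$; then $C+sv\subset C$ for $s\ge0$. Since $[x,v_n)$ misses $C$, the point $x$ is not in the nonempty open convex subset $W=\bigcup_{s\ge0}(\mathrm{int}_YC-sv)$ of $Y$. Let $x_0$ be a boundary point of $W$ in $Y$. Then $\{x_0+sv:s\ge0\}$ misses $\mathrm{int}_YC$, and $d(x_0+sv,C)=d(x_0,C-sv)$ decreases to $d(x_0,W)=0$.
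\end{proof}

Part (b) fails in infinite dimension. The body $\{u\in\ell_2:\sum_n u(n)^2/n^2\le1\}$ contains no half-line, hence has no asymptotic directions, but it has unbounded slices.

\section{A basic construction and two negative results}

The counterexamples in \cite{DV} exploit the fact that a flat piece of a level set of $f$ confines a sub-level set of any QC extension to a half-space. The next lemma shows that infinitely many such pieces can be inserted into an arbitrary continuous convex function, at almost no cost in the Lipschitz constant.

\begin{lemma}\label{L:main}
Let $\phi\colon C\to\R$ be continuous and convex, and let $\xi>0$. Suppose that $x_n\in Y$, $z_n\in C$ and $a_n\in\R$ satisfy
$$
\inf\phi(C)\le a_n<\min\phi([x_n,z_n]\cap C),\qquad n\in\N.
$$
Then there are an infinite set $M\subset\N$ and a continuous QC function $f\le\phi$ on $C$ with the following properties.
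\begin{enumerate}[(a)]
\item $|f(y)-f(y')|\le(1+\xi)|\phi(y)-\phi(y')|+\xi\|y-y'\|$ for $y,y'\in C$.
\item Let $n\in M$, and let $\psi\colon\R\to\R$ be non-decreasing, and strictly increasing on $[a_n,a_n+1]$. Then every QC extension $F$ of $\psi\circ f$ to $Y$ satisfies $F(x_n)>\psi(a_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose pairwise distinct numbers $m_n\in(a_n,a_n+1)$ such that $m_n<\min\phi([x_n,z_n]\cap C)$. Let $M$ be an infinite set along which they are strictly monotone. From now on all indices belong to $M$. There are pairwise disjoint intervals $J_n=[m_n,m_n+\epsilon_n]\subset(a_n,a_n+1)$ with $\epsilon_n>0$. Put $\theta(s)=s$ outside these intervals, and
$$
\theta(s)=\max\{m_n,\ s-\xi(m_n+\epsilon_n-s)\}\qquad\text{for }s\in J_n.
$$
Then $\theta$ is non-decreasing and $(1+\xi)$-Lipschitz, $\theta(s)\le s$, and $\theta\equiv m_n$ on $[m_n,m_n+\epsilon_n']$, where $\epsilon_n'=\xi\epsilon_n/(1+\xi)$.

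\smallskip\noindent{\em Definition of $f$.}
The closed convex set $K_n=[\phi\le m_n]_C$ is nonempty and misses $[x_n,z_n]$. Take $h_n\in S_{X^*}$ with
$$
s_n:=\sup h_n(K_n)<\min\{h_n(x_n),h_n(z_n)\},
$$
and $p\in C$ with $\phi(p)<m_n$. If $y\in C\setminus K_n$, the convex combination of $y$ and $p$ with weights proportional to $m_n-\phi(p)$ and $\phi(y)-m_n$ belongs to $K_n$. Hence
$$
(m_n-\phi(p))(h_n(y)-s_n)\le(\phi(y)-m_n)(s_n-h_n(p)).
$$
So, for a sufficiently small $c_n\in(0,\xi]$, the affine function $\ell_n=c_n(h_n-s_n)$ satisfies
\begin{equation}\label{E:ell}
\ell_n^+\le(\phi-m_n)^+\quad\text{on }C.
\end{equation}
On $C$ define
$$
f_n=\min\{\theta\circ\phi,m_n\}+\min\{\ell_n^+,\epsilon_n\},\qquad
f=\max\bigl\{\theta\circ\phi,\ \sup_nf_n\bigr\}.
$$
By \eqref{E:ell}, $f_n\le\min\{\phi,m_n\}+(\phi-m_n)^+=\phi$, so that $f\le\phi$. The estimate (a) holds for $\theta\circ\phi$ and for each $f_n$, hence for $f$. Again by \eqref{E:ell}, $\theta\circ\phi\ge m_n$ wherever $\ell_n>0$. Therefore
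$$
[f_n\le\alpha]_C=\begin{cases}
[\theta\circ\phi\le\alpha]_C&\text{if }\alpha<m_n,\\
[\ell_n\le\alpha-m_n]_C&\text{if }m_n\le\alpha<m_n+\epsilon_n,\\
C&\text{if }\alpha\ge m_n+\epsilon_n.
\end{cases}
$$
Thus each $f_n$ is QC, and so is $f$.

\smallskip\noindent{\em Proof of (b).}
The set
$$
U=\{y\in C:\ s_n<h_n(y)<h_n(x_n),\ \phi(y)<m_n+\epsilon_n'\}
$$
is open in $C$. It is nonempty. Indeed, for a small fixed $\lambda>0$, all points $(1-\lambda)u+\lambda z_n$ with $u\in K_n$ satisfy the two upper bounds, and they satisfy the lower bound when $h_n(u)$ is close enough to $s_n$.

On $U$ we have $m_n<\phi<m_n+\epsilon_n'$, and hence $\theta\circ\phi=m_n$ and $f_n=m_n+\ell_n$. If $m_k<m_n$, then $f_k\le m_k+\epsilon_k<m_n$. If $m_k>m_n$, then $\phi<m_k$ on $U$, and so $f_k=m_n$ on $U$. Consequently,
$$
f=m_n+\ell_n\in(a_n,a_n+1)\quad\text{on }U.
$$

Since $x_n\in\mathrm{aff}\,C$, we can write $x_n=(1+\mu)q-\mu q'$ with $q,q'\in C$ and $\mu\ge0$. Fix $y\in U$ and $\tau\in(0,1)$ such that $w=(1-\tau)y+\tau q'\in U$. For small $\lambda>0$, the point
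$$
w'=(1-\lambda)w+\lambda x_n
$$
is a convex combination of $y,q,q'$ close to $w$, so it belongs to $U$. From $h_n(w)<h_n(x_n)$ we get $f(w)<f(w')$, and thus $\psi(a_n)<F(w)<F(w')$. As $F(w')\le\max\{F(w),F(x_n)\}$, we conclude that $F(x_n)\ge F(w')>\psi(a_n)$.
\end{proof}

Suitable points $x_n$ will often come from shallow slices.

\begin{lemma}\label{L:out}
Let $y\in S(g,t)$, $z\in S(g,\eta)$ and $\tau>0$. Let $\phi$ be continuous and convex on $C$, and let $h\in B_{X^*}$ be a subgradient of $\phi$ at $y$ with $h(z-y)\ge0$. Then there is $x\in Y$ such that $\|x-y\|\le t+\tau$ and
$$
\min\phi([x,z]\cap C)\ge\phi(y)+\frac{\tau\,h(z-y)-\eta(t+\tau)}{\tau+\eta}.
$$
For $\eta=\tau=t$ the right-hand side is $\phi(y)+\frac12h(z-y)-t$.
\end{lemma}

\begin{proof}
Since $\|g|_Y\|=1$, there is $x\in y+(t+\tau)B_Y$ with $g(x)>\sigma(g)+\tau$. If $v=\mu x+(1-\mu)z\in C$ with $\mu\in[0,1]$, then $g(v)\le\sigma(g)$ gives $\mu\le\eta/(\tau+\eta)$. It remains to note that
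$$
\phi(v)-\phi(y)\ge h(v-y)\ge(1-\mu)h(z-y)-\mu(t+\tau).\qedhere
$$
\end{proof}

\begin{theorem}\label{T:noQC}
If $C$ does not have bounded remainders, some Lipschitz QC function on $C$ has no QC extension to $Y$.
\end{theorem}

\begin{proof}
There are $x\in Y\setminus C$ and $z_n\in V(x)$ with $\|z_n\|>n$. Apply Lemma~\ref{L:main} with $\phi=\|\cdot\|$, $x_n=x$ and $a_n=n$. A QC extension $F$ of the resulting function would satisfy $F(x)>n$ for infinitely many $n$.
\end{proof}

The next result is Theorem~\ref{T:old}(b) in the generality that we need.

\begin{theorem}\label{T:nonLUR}
If $C$ is not relatively LUR, some bounded Lipschitz QC function on $C$ has no upper semicontinuous QC extension to $Y$.
\end{theorem}

\begin{proof}
Let $\delta_C(y,\epsilon)=0$, and let $t_n\in(0,\epsilon/4)$ tend to $0$. By \eqref{E:depth}, there are $g_n$ and $z_n$ with $y,z_n\in S(g_n,t_n)$ and $\|z_n-y\|\ge\epsilon$. Every element of $B_{X^*}$ is a subgradient of $\phi=\|\cdot-y\|$ at $y$. So Lemma~\ref{L:out} provides $x_n\in Y$ with $\|x_n-y\|\le2t_n$ and $\phi>\epsilon/4$ on $[x_n,z_n]\cap C$. Apply Lemma~\ref{L:main} with $a_n=\epsilon/4$ and $\psi(s)=\min\{s^+,\epsilon+1\}$. Every QC extension $F$ of $\psi\circ f$ satisfies $F(y)=0$ and $F(x_n)>\epsilon/4$ for $n\in M$.
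\end{proof}

\section{Nonexistence of uniformly continuous QC extensions}

We first show that slices cannot be too small. Part (a) below is a form of Nordlander's theorem \cite{No}; see \cite{BR} for related results on uniformly convex sets. The passage to a planar image, whose boundary has finite total turning, is also used in \cite[Section~4]{DV}.

\begin{lemma}\label{L:plane}
\begin{enumerate}[(a)]
\item If $C$ is bounded, there is $c>0$ such that $\rho_C(t)\ge c\sqrt t$ for all small $t>0$.
\item If $C$ is unbounded, there is $h_0\in B_{X^*}$ such that, for all $t,r>0$, some slice $S(g,t)$ contains points $y,z$ with $h_0(z-y)>r$. In particular, $\rho_C\equiv+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $g_0\in\GG$ with $\sigma(g_0)<+\infty$, and $h\in X^*$ such that $g_0|_Y$ and $h|_Y$ are linearly independent. If $C$ is unbounded, we also require $h$ to be unbounded on $C$. This is possible by the uniform boundedness principle, since $X^*$ is not a union of two proper subspaces. The operator $P=(g_0,h)$ maps $Y$ onto the Euclidean plane, and $D=\overline{P(C)}$ is a convex body there. Fix $\kappa>0$ such that $\langle\nu,P(\cdot)\rangle$ has norm at least $\kappa$ on $Y$ for each unit vector $\nu\in\R^2$.

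Let $\gamma$ be a positively oriented arc-length parametrization of a component of $\partial D$. It is defined on some $[0,L]$ in case (a), and on $\R$ in case (b). Its right derivative is $\gamma'=(\cos\vartheta,\sin\vartheta)$, where $\vartheta$ is non-decreasing with total increase at most $2\pi$.

\smallskip\noindent\textbf{\em Claim.}
Suppose that on $[s,s+l)$ the oscillation of $\vartheta$ is less than $\kappa t/l$, and that $\gamma'$ makes there an angle at most $1$ with a unit vector $e$. Then some slice $S(g,t)$ contains points $y,z$ with $\langle e,P(z-y)\rangle>l/2$.

\smallskip
Indeed, let $\nu$ be the outer unit normal of the line supporting $D$ at $\gamma(s)$ in the direction $\gamma'(s)$. Integrating $\gamma'$, we see that $\gamma(s+l)$ is at distance less than $\kappa t$ from this line, and that $\langle e,\gamma(s+l)-\gamma(s)\rangle\ge l\cos1>l/2$. Let $g\in\GG$ be a positive multiple of $\langle\nu,P(\cdot)\rangle$ on $Y$. Any $y,z\in C$ with $Py,Pz$ close enough to $\gamma(s),\gamma(s+l)$ are as required.

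\smallskip
(a) Let $N$ be the least positive integer with $2\pi L/N^2<\kappa t$. For small $t$ we have $7\le N=O(t^{-1/2})$. On one of $N$ equal subintervals of $[0,L)$ the oscillation of $\vartheta$ is at most $2\pi/N<1$. The Claim and \eqref{E:diam} give $\rho_C(t)\ge L/(4N\|P\|)$.

(b) Put $e=\lim_{s\to+\infty}\gamma'(s)$ and $h_0=\langle e,P(\cdot)\rangle/\|P\|$. For any $t$ and $l$, the Claim applies when $s$ is large.
\end{proof}

\begin{theorem}\label{T:unbdd}
If $C$ is unbounded, there is a Lipschitz QC function on $C$ all of whose QC extensions $F$ to $Y$ satisfy $\omega_F(t)=+\infty$ for every $t>0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:plane}(b), there are $y_n,z_n\in S(g_n,1/n)$ with $h_0(z_n-y_n)>2n+2$. Lemma~\ref{L:out}, applied to $\phi=h_0$, gives $x_n\in Y$ with $\|x_n-y_n\|\le2/n$ and $h_0>a_n:=h_0(y_n)+n$ on $[x_n,z_n]\cap C$. Let $f\le h_0$ be given by Lemma~\ref{L:main}. Its QC extensions satisfy $F(x_n)-F(y_n)>n$ for $n\in M$.
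\end{proof}

For bounded $C$, the difficulty is that long chords of shallow slices need not accumulate anywhere. The following gliding hump lemma replaces compactness: one convex function detects infinitely many of these chords.

\begin{lemma}\label{L:hump}
Let $\{p_n\}$ and $\{q_n\}$ be bounded sequences in $X$ with $p_n\ne q_n$. There is a $1$-Lipschitz convex function $\phi\colon X\to\R$ such that, for infinitely many $n$, one can find $y,z\in[p_n,q_n]$ and a subgradient $h\in B_{X^*}$ of $\phi$ at $y$ with
$$
h(z-y)\ge\tfrac1{16}\|q_n-p_n\|.
$$
\end{lemma}

\begin{proof}
Put $u_n=(q_n-p_n)/\|q_n-p_n\|$. Fix a free ultrafilter $\UU$ on $\N$, and let $p,q,u\in X^{**}$ be the weak$^*$ limits of $p_n,q_n,u_n$ along $\UU$. If $\|u\|>1/4$, take $h\in B_{X^*}$ with $u(h)>1/4$; then $\phi=h$, $y=p_n$, $z=q_n$ will do. So assume that $\|u\|\le1/4$.

We claim that $\{n:d(u_n,E)>1/4\}\in\UU$ for each finite-dimensional subspace $E\subset X^{**}$. Otherwise there are $e_n\in E$ with $\|u_n-e_n\|\le1/4$ for all $n$ in a member of $\UU$. They converge in norm along $\UU$ to some $e$ with $\|e\|\ge3/4$. Weak$^*$ lower semicontinuity of the norm gives $\|u-e\|\le1/4$, whence $\|u\|\ge1/2$, a contradiction.

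We now construct indices $n_1<n_2<\dots$, points $y_k,z_k\in I_k:=[p_{n_k},q_{n_k}]$, and functionals $h_k\in B_{X^*}$ with $p(h_k)=q(h_k)=0<h_k(y_k)$. At step $k$, let
$$
E=\mathrm{span}\bigl(\{p,q\}\cup\{y_j:j<k\}\bigr).
$$
For $j<k$, both $h_j(p_n)$ and $h_j(q_n)$ tend to $0$ along $\UU$. Hence we can choose $n_k$, larger than the previous indices, so that $d(u_{n_k},E)>1/4$ and
$$
h_j<h_j(y_j)\ \text{ on }I_k\qquad(j<k).
$$
Since $E$ is finite-dimensional, $d(u_{n_k},E)$ is the norm of the restriction of $u_{n_k}$ to the annihilator $E_\perp\subset X^*$. So there is $h_k\in B_{X^*}\cap E_\perp$ with $|h_k(u_{n_k})|>1/4$. Changing its sign if necessary, we may assume that $h_k\ge0$ at the midpoint of $I_k$. Let $z_k$ be the endpoint of $I_k$ at which $h_k$ is larger, and let $y_k$ lie halfway between the midpoint and $z_k$. Then $h_k(y_k)>0$ and $h_k(z_k-y_k)>\|q_{n_k}-p_{n_k}\|/16$.

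By construction, $h_k(y_j)\le h_k(y_k)$ for all $j,k$. Thus
$$
\phi=\sup_k\bigl(h_k-h_k(y_k)\bigr)
$$
vanishes at every $y_k$. It is finite, convex and $1$-Lipschitz, and $h_k$ is its subgradient at $y_k$.
\end{proof}

\begin{theorem}\label{T:lower}
Let $C$ be bounded, and let $\omega$ be a modulus.
\begin{enumerate}[(a)]
\item For each $t>0$ and each $r<\omega(\rho_C(t))$ there is a QC function $f$ on $C$ with $\omega_f\le\omega$, all of whose QC extensions $F$ to $Y$ satisfy $\omega_F(t)>r$.
\item For each sequence $t_n\to0^+$ there is a QC function $f$ on $C$ with $\omega_f\le\omega$, all of whose QC extensions $F$ to $Y$ satisfy
$$
\omega_F(t_n)\ge\tfrac1{2400}\,\omega(\rho_C(t_n))\quad\text{for infinitely many }n.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Note that $0<\rho_C\le\mathrm{diam}\,C$.

(a) By Lemma~\ref{L:rho}(a), there are $t'\in(0,t)$, $0<a<a'<\rho_C(t')$ and $\kappa>1$ such that $\omega(a)>\kappa r$. Put $\tau=t-t'$, and fix $\eta>0$ with $(\tau a'-\eta t)/(\tau+\eta)>a$. Choose $y\in S(g,t')$ and $z\in S(g,\eta)$ with $\|y-z\|>a'$, and let $\phi=\|\cdot-y\|$. By Lemma~\ref{L:out}, there is $x\in Y$ with $\|x-y\|\le t$ and $\phi>a$ on $[x,z]\cap C$. Lemma~\ref{L:main}, applied to constant sequences, gives a $\kappa$-Lipschitz QC function $f_0\le\phi$. The function $f=\omega(f_0^+)/\kappa$ satisfies $\omega_f\le\omega$ by concavity of $\omega$. Its QC extensions satisfy $F(y)=0$ and $F(x)>\omega(a)/\kappa>r$.

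(b) We pass to subsequences without changing notation. By Lemma~\ref{L:rho}(a) and \eqref{E:diam}, there are $p_n,q_n\in S(g_n,t_n/2)$ with $\|p_n-q_n\|>\rho_C(t_n)/3$. Lemma~\ref{L:hump} yields a $1$-Lipschitz convex $\phi$, points $y_n,z_n\in S(g_n,t_n/2)$, and subgradients $h_n$ at $y_n$ with $h_n(z_n-y_n)\ge\rho_C(t_n)/48$. Put
$$
b_n=\phi(y_n),\qquad l_n=\rho_C(t_n)/100.
$$
By Lemma~\ref{L:out}, there are $x_n\in Y$ with $\|x_n-y_n\|\le t_n$ and
$$
\min\phi([x_n,z_n]\cap C)\ge b_n+\frac{\rho_C(t_n)}{96}-\frac{t_n}2>b_n+l_n;
$$
the last inequality holds for large $n$ by Lemma~\ref{L:plane}(a). Let $f_0\le\phi$ be the $2$-Lipschitz QC function given by Lemma~\ref{L:main} for $a_n=b_n+l_n$ and $\xi=1/2$.

\smallskip\noindent\textbf{\em Claim.}
There is a strictly increasing $\psi\colon\R\to\R$ such that $\omega_\psi\le6\omega$ and $\psi(b_n+l_n)-\psi(b_n)\ge\omega(l_n)/2$ for infinitely many $n\in M$.

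\smallskip
We may assume that $b_n\to b$ and $l_n\to l$. The function $\psi_0(s)=\mathrm{sgn}(s-b)\,\omega(|s-b|)$ satisfies $\omega_{\psi_0}\le2\omega$. If $l>0$ or $\omega'_+(0)<+\infty$, then $(\psi_0(b_n+l_n)-\psi_0(b_n))/\omega(l_n)\to1$, and we take $\psi=\psi_0$. Otherwise we may assume that
$$
\omega(l_{n+1})\le\frac{\omega(l_n)}2\qquad\text{and}\qquad\frac{\omega(l_{n+1})}{l_{n+1}}\ge2\,\frac{\omega(l_n)}{l_n},
$$
and we put $\psi(s)=\psi_0(s)+\sum_n\frac{\omega(l_n)}{l_n}\min\{(s-b_n)^+,l_n\}$. On an interval of length $\tau$ the series increases by at most
$$
\sum_{l_n\le\tau}\omega(l_n)+\tau\sum_{l_n>\tau}\frac{\omega(l_n)}{l_n}\le2\omega(\tau)+2\omega(\tau),
$$
while on $[b_n,b_n+l_n]$ it increases by at least $\omega(l_n)$. This proves the Claim.

\smallskip
The function $f=\frac1{12}\psi\circ f_0$ is QC and $\omega_f\le\omega$. Since $f_0(y_n)\le b_n$, Lemma~\ref{L:main}(b) shows that every QC extension $F$ of $f$ satisfies
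$$
F(x_n)-F(y_n)\ge\frac{\psi(b_n+l_n)-\psi(b_n)}{12}\ge\frac{\omega(l_n)}{24}\ge\frac{\omega(\rho_C(t_n))}{2400}
$$
for infinitely many $n$.
\end{proof}

\section{Continuous QC functions without QC extensions}

Here we use three classical theorems.

\begin{fact}\label{F:classic}
Let $Z$ be a Banach space.
\begin{enumerate}[(a)]
\item {\em(Josefson--Nissenzweig; see \cite[Chapter~XII]{Di}.)} If $\dim Z=\infty$, then $S_{Z^*}$ contains a weak$^*$ null sequence.
\item {\em(James \cite{Ja}.)} A bounded closed convex subset of $Z$ on which each element of $Z^*$ attains its supremum is weakly compact.
\item {\em(Amir--Lindenstrauss \cite{AL}.)} If a weakly compact set spans a dense subspace of $Z$, then $B_{Z^*}$ is weak$^*$ sequentially compact.
\end{enumerate}
\end{fact}

\begin{lemma}\label{L:locfin}
Each of the following conditions implies that some continuous QC function on $C$ has no QC extension to $Y$.
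\begin{enumerate}[(a)]
\item There are $x\in Y$, $z_n\in C$ and continuous affine functions $\ell_n$ on $Y$ such that $\ell_n(x)>0$, $\ell_n(z_n)>0$, and the sequence of sets $[\ell_n>0]_C$ is locally finite in $C$.
\item There are $\epsilon>0$ and bounded sequences $\{z_n\}\subset C$, $\{h_n\}\subset Y^*$ such that $h_n(z_n)\ge\epsilon$ and $h_n\to0$ pointwise on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) After rescaling, $\ell_n>n$ on $[x,z_n]$. The function $\phi=\sum_n\ell_n^+$ is continuous and convex on $C$. Apply Lemma~\ref{L:main} with $x_n=x$ and $a_n=n$, for $n\ge\inf\phi(C)$. A QC extension would satisfy $F(x)>n$ for infinitely many $n$.

(b) Take $g\in\GG$ with $\sigma(g)<+\infty$. Choose $\lambda>0$ with $\lambda(\sigma(g)-g(z_n))<\epsilon/2$ for all $n$, and $x\in Y$ with $\lambda(g(x)-\sigma(g))>\epsilon$. For large $n$, the function $\ell_n=h_n-\epsilon/2+\lambda(g-\sigma(g))$ is positive at $x$ and at $z_n$. The sets $[\ell_n>0]_C\subset[h_n>\epsilon/2]_C$ form a locally finite sequence, because $\{h_n\}$ is equicontinuous and pointwise null. So (a) holds.
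\end{proof}

We call $C$ {\em boundedly compact} if its bounded closed subsets are compact.

\begin{theorem}\label{T:compact}
Let $C$ be complete or have nonempty relative interior. If every continuous QC function on $C$ has a QC extension to $Y$, then $C$ is boundedly compact. If $\mathrm{int}_YC\ne\emptyset$, then moreover $\dim Y<\infty$.
\end{theorem}

\begin{proof}
If $C$ contains a ball of $Y$ and $\dim Y=\infty$, then Fact~\ref{F:classic}(a), applied to the completion $Z$ of $Y$, shows that condition (b) of Lemma~\ref{L:locfin} holds. This settles the case $\mathrm{int}_YC\ne\emptyset$.

Now let $C$ be complete. By Theorem~\ref{T:noQC} and Lemma~\ref{L:rem}(a), its slices are bounded. Fix $g\in\GG$ with $\sigma(g)<+\infty$. It suffices to prove that, for each $r<0$, the bounded set $K=[g\ge r]_C$ is compact.

\smallskip\noindent\textbf{\em Claim.}
If $h\in Y^*$ is not a multiple of $g|_Y$, and $P=(g,h)\colon Y\to\R^2$, then $P(C)$ is closed.

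\smallskip
The planar convex body $D=\overline{P(C)}$ has bounded slices, so $\partial D$ contains no half-line. Thus each point of $\partial D$ is a convex combination of extreme points of $D$. Since $\mathrm{int}\,D\subset P(C)$, if the Claim fails then some extreme point $e$ of $D$ is not in $P(C)$. For each $n$ there is an open half-plane $H_n\ni e$ that misses the compact set $\mathrm{conv}\{u\in D:\|u-e\|=1/n\}$. By convexity, $H_n\cap D$ lies within distance $1/n$ of $e$. So the nonempty sets $C\cap P^{-1}(H_n)$ form a locally finite sequence in $C$. Along a subsequence, the inner unit normals of $H_n$ converge to some $\nu$, and $e+\nu\in H_n$. Taking $x\in Y$ with $Px=e+\nu$, we obtain condition (a) of Lemma~\ref{L:locfin}. This contradiction proves the Claim.

\smallskip
By the Claim, $P(K)$ is compact for every such $P$. Hence every element of $Y^*$ attains its supremum on $K$. As $K$ is closed in $Z$, it is weakly compact. Since $r<0$, the set $K$ spans $Y$, and so $B_{Z^*}$ is weak$^*$ sequentially compact.

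Suppose that $K$ is not compact. Then it is not totally bounded, and there are $\epsilon>0$ and $z_n\in K$ with $d(z_n,\mathrm{span}\{z_j:j<n\})\ge\epsilon$. Choose $k_n\in B_{Z^*}$ with $k_n(z_n)\ge\epsilon$ and $k_n(z_j)=0$ for $j<n$. A subsequence of $\{k_n\}$ converges weak$^*$ to some $k$, which vanishes at every $z_j$. Along this subsequence, $h_n=k_n-k$ satisfies condition (b) of Lemma~\ref{L:locfin}, a contradiction.
\end{proof}

\section{An extension method}

It is classical in quasiconvex duality that a lower semicontinuous QC function can be recovered from its infima over open half-spaces (see \cite{Pe}). We use this representation, keeping only the half-spaces that meet $C$.

\begin{definition}
Let $\HH$ be the family of all half-spaces $[g>r]_X$ with $g\in\GG$ and $r<\sigma(g)$. For a continuous QC function $f\colon C\to\R$, define $\hat f\colon X\to[-\infty,+\infty]$ by
$$
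\hat f(x)=\sup\bigl\{\inf f(H\cap C):\ x\in H\in\HH\bigr\}.
$$
\end{definition}

\begin{proposition}\label{P:hat}
\begin{enumerate}[(a)]
\item $\hat f$ is QC and lower semicontinuous, $\hat f\le\sup f(C)$, and $\hat f=f$ on $C$.
\item $\hat f(x)\le\sup f(V(x))$ for $x\in Y\setminus C$.
\item If $C$ is relatively LUR, then $\hat f$ is continuous at each point of $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Each set $[\hat f\le\alpha]_X$ is an intersection of complements of members of $\HH$, so it is closed and convex. Clearly $\hat f\le\sup f(C)$, and $\hat f\le f$ on $C$. Let $y\in C$ and $\alpha<f(y)$. Separating in $Y$ and extending the functional with the same norm, we find $H\in\HH$ that contains $y$ and misses $[f\le\alpha]_C$. Thus $\hat f(y)\ge\alpha$.

(b) If $x\in H\in\HH$, then $H$ contains a segment from $x$ to $C$, hence a point of $V(x)$.

(c) Let $y\in C$, $\epsilon>0$ and $0<t<\min\{\delta_C(y,\epsilon),\epsilon/2\}$. Put $B=C\cap(y+\epsilon B_X)$. Let $\|x-y\|\le t$ and $x\in H=[g>r]_X\in\HH$. We claim that $H$ meets $B$. Take $z\in H\cap C$. If $z\notin B$, let $m\in[y,z]$ satisfy $\|m-y\|=\epsilon/2$. By the choice of $t$, $m+tB_Y\subset B$. Since $g(y)>r-t$ and $g(z)>r$, we have $g(m)>r-t$, and so $m+tB_Y$ meets $H$. This proves the claim. Thus $\hat f\le\sup f(B)$ on $y+tB_X$. Since $f$ is continuous and $\epsilon$ is arbitrary, $\hat f$ is upper semicontinuous at $y$.
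\end{proof}

The next theorem is a quantitative form of Theorem~\ref{T:old}(c).

\begin{theorem}\label{T:upper}
Let $C$ be bounded, let $\omega$ be a modulus, and let $f\colon C\to\R$ be QC with $\omega_f\le\omega$. Then $\hat f$ is a real-valued QC extension of $f$ to $X$, and $\omega_{\hat f}(t)\le\omega(\rho_C(t))$ for every $t>0$.
\end{theorem}

\begin{proof}
Since $f$ is bounded, so is $\hat f$. Let $\|x-x'\|\le t$ and $x\in H=[g>r]_X\in\HH$. Then $x'\in H':=[g>r-t]_X\in\HH$. We claim that
\begin{equation}\label{E:move}
d(y,H\cap C)\le\rho_C(t)\qquad\text{for each }y\in H'\cap C.
\end{equation}
We may assume that $g(y)\le r$. Choose $\tau$, and then an arbitrarily small $\eta>0$, so that
$$
r-g(y)<\tau<\tau+\eta<\min\{t,\ \sigma(g)-g(y)\}.
$$
Take $z\in S(g,\eta)$. Then $g(z-y)>\tau$. Hence, for $v=\tau(z-y)/g(z-y)$, the points $y+v$ and $z-v$ lie in $[y,z]$. Since $g(v)=\tau$, we have $y+v\in H\cap C$ and $z-v\in S(g,t)$. The latter gives $\|v\|\le\rho_C(t,\eta)$, and \eqref{E:move} follows.

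By \eqref{E:move},
$$
\inf f(H\cap C)\le\inf f(H'\cap C)+\omega(\rho_C(t))\le\hat f(x')+\omega(\rho_C(t)).
$$
Taking the supremum over $H$, we get $\hat f(x)-\hat f(x')\le\omega(\rho_C(t))$.
\end{proof}

For LUR sets, Proposition~\ref{P:hat} says nothing about continuity outside $C$. The following lemma takes care of this.

\begin{lemma}\label{L:reg}
Let $G\colon X\to[-\infty,+\infty)$ be QC, locally bounded above, and finite and continuous at each point of $C$. Then $G|_C$ has a continuous QC extension $F\colon X\to\R$.
\end{lemma}

\begin{proof}
For $\alpha\in\R$ put $U_\alpha=\mathrm{int}\,[G<\alpha]_X$, $d_\alpha=\min\{1,d(\cdot,X\setminus U_\alpha)\}$, and
$$
D_\alpha=\{x\in X:\ d(x,C)<e^\alpha d_\alpha(x)\}\subset U_\alpha.
$$
Since $d(\cdot,C)$ is convex and $d_\alpha$ is concave on the convex set $U_\alpha$, the open sets $D_\alpha$ are convex. They increase with $\alpha$, and they cover $X$ because the sets $U_\alpha$ do. Moreover, $D_\alpha\cap C=[G<\alpha]_C$. A point of $\bigcap_\alpha D_\alpha$ would belong to $C$, where $G$ is finite; so this intersection is empty.

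Let $\alpha<\beta$ and $x\in\overline{D_\alpha}$. If $x\in C$, then $G(x)\le\alpha$ by continuity. If $x\notin C$, then $0<d(x,C)\le e^\alpha d_\alpha(x)<e^\beta d_\beta(x)$. In both cases $x\in D_\beta$.

We conclude in the standard way (cf.\ \cite[Section~2]{DVsub}). The function $F(x)=\inf\{\alpha:x\in D_\alpha\}$ is real-valued and equals $G$ on $C$. The sets $[F<\alpha]_X=\bigcup_{\beta<\alpha}D_\beta$ are open and convex, and the sets $[F\le\alpha]_X=\bigcap_{\beta>\alpha}\overline{D_\beta}$ are closed.
\end{proof}

\begin{theorem}\label{T:ext}
Let $f\colon C\to\R$ be continuous, QC, and bounded above on bounded sets.
\begin{enumerate}[(a)]
\item If $C$ has bounded remainders, $f$ has a lower semicontinuous QC extension to $Y$.
\item If $C$ is relatively LUR and $f$ is bounded above, $f$ has a continuous QC extension to $X$.
\item If $C$ is relatively LUR and has bounded remainders, $f$ has a continuous QC extension to $Y$.
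\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Proposition~\ref{P:hat}(b), $\hat f<+\infty$ on $Y$. The function $\max\{\hat f,\log d(\cdot,C)\}$, where $\log0=-\infty$, is real-valued on $Y$ and has the required properties.

(b) By Proposition~\ref{P:hat}(a,c), Lemma~\ref{L:reg} applies to $\hat f$.

(c) Again $\hat f<+\infty$ on $Y$. Being continuous at $0$, $\hat f$ is bounded above on some ball $rB_Y$. By quasiconvexity it is bounded above on $x+\frac r2B_Y=\frac12(2x+rB_Y)$ for each $x\in Y$. Apply Lemma~\ref{L:reg} in the space $Y$.
\end{proof}

\section{Characterizations of extendability}

Recall that $X$ is any normed space, and $C\subset X$ is any closed convex, non-affine set of dimension at least two. Unless stated otherwise, the extension properties below refer to extension from $C$ to $X$. We begin with the solution of the problem from \cite{DV}.

\begin{theorem}[Uniformly continuous QC extensions]\label{T:charUC}
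The following are equivalent.
\begin{enumerate}[(i)]
\item ``Uniformly continuous QC extends to uniformly continuous QC''.
\item ``Lipschitz QC extends to uniformly continuous QC''.
\item $C$ is relatively UR.
\end{enumerate}
Each of them implies that $C$ is bounded.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Assume (ii). Then $C$ is bounded by Theorem~\ref{T:unbdd}. Theorem~\ref{T:lower}(b) with $\omega(t)=t$ gives $\inf_{t>0}\rho_C(t)=0$, and (iii) follows from Lemma~\ref{L:rho}. If (iii) holds, then $\rho_C(t)\to0$ as $t\to0^+$. So $C$ is bounded by Lemma~\ref{L:plane}(b), and Theorem~\ref{T:upper} gives (i).
\end{proof}

\begin{theorem}[The best modulus of continuity]\label{T:charmod}
Let $C$ be bounded, and let $\omega,\tilde\omega$ be moduli.
\begin{enumerate}[(a)]
\item For every $t>0$,
$$
\sup_f\,\inf_F\ \omega_F(t)=\omega(\rho_C(t)),
$$
where $f$ runs over the QC functions on $C$ with $\omega_f\le\omega$, and $F$ over the QC extensions of $f$ to $X$.
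\item Every such $f$ has a QC extension with $\omega_F(t)=O(\tilde\omega(t))$ as $t\to0^+$ if and only if $\omega(\rho_C(t))=O(\tilde\omega(t))$ as $t\to0^+$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{T:upper} gives ``$\le$'' in (a) and the ``if'' part of (b). Theorem~\ref{T:lower}(a) gives ``$\ge$''. If $\omega(\rho_C(t_n))/\tilde\omega(t_n)\to+\infty$ for some $t_n\to0^+$, then Theorem~\ref{T:lower}(b) provides a function with no extension as in (b).
\end{proof}

\begin{corollary}[H\"older QC extensions]
Let $C$ be bounded and $\alpha,\beta\in(0,1]$. Then ``$\alpha$-H\"older QC extends to $\beta$-H\"older QC'' if and only if there is $c>0$ such that $\delta_C(\epsilon)\ge c\,\epsilon^{\alpha/\beta}$ for all $\epsilon>0$. This never happens for $\beta>\alpha/2$.
\end{corollary}

\begin{proof}
Since $\rho_C$ is bounded, Theorems~\ref{T:upper} and~\ref{T:charmod}(b) show that the extension property means $\sup_{t>0}\rho_C(t)/t^{\beta/\alpha}<+\infty$. Now use Lemmas~\ref{L:rho}(b) and~\ref{L:plane}(a).
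\end{proof}

\begin{example}
Let $C$ be the unit ball of a Hilbert space, and $g=\langle e,\cdot\rangle$ with $\|e\|=1$. Then $\sup\{\|y-e\|:y\in S(g,t)\}=\min\{\sqrt{2t},2\}$, and hence $\rho_C(t)=\min\{\sqrt{2t},2\}$. So every $1$-Lipschitz QC function on $C$ has a QC extension with
$$
|F(x)-F(x')|\le\sqrt{2\|x-x'\|},
$$
and neither the exponent nor the constant can be improved. For the unit ball of $L_p$, $1<p<\infty$, the function $\delta_C(\epsilon)$ is of order $\epsilon^{\max\{p,2\}}$ \cite{Ha}. So the best H\"older exponent for extensions of Lipschitz QC functions is $1/\max\{p,2\}$.
\end{example}

\begin{theorem}[Bounded QC functions]\label{T:charLUR}
The following are equivalent.
\begin{enumerate}[(i)]
\item ``Bounded continuous QC extends to continuous QC''.
\item ``Bounded Lipschitz QC extends to upper semicontinuous QC''.
\item $C$ is relatively LUR.
\end{enumerate}
\end{theorem}

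\begin{proof}
Combine Theorems~\ref{T:nonLUR} and~\ref{T:ext}(b).
\end{proof}

Thus, on a bounded convex body that is LUR but not UR, every uniformly continuous QC function has a continuous QC extension, while some Lipschitz QC function has no uniformly continuous one.

\begin{theorem}[QC extensions]\label{T:charQC}
The following are equivalent.
\begin{enumerate}[(i)]
\item Every continuous QC function on $C$ that is bounded above on bounded sets has a lower semicontinuous QC extension to $\mathrm{aff}\,C$.
\item ``Uniformly continuous QC extends to QC''.
\item ``Lipschitz QC extends to QC''.
\item $C$ has bounded remainders.
\end{enumerate}
\end{theorem}

\begin{proof}
To get (ii) from (i), compose the extension with a linear, possibly discontinuous, projection of $X$ onto $Y$. Clearly (ii) implies (iii). The remaining implications are Theorems~\ref{T:noQC} and~\ref{T:ext}(a).
\end{proof}

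\begin{theorem}[Continuous QC extensions]\label{T:charC}
Assume that $\overline Y$ is the range of a bounded linear projection on $X$, as is the case if $C$ is a convex body or is finite-dimensional. The following are equivalent.
\begin{enumerate}[(i)]
\item Every continuous QC function on $C$ that is bounded above on bounded sets has a continuous QC extension to $X$.
\item ``Uniformly continuous QC extends to continuous QC''.
\item ``Lipschitz QC extends to upper semicontinuous QC''.
\item $C$ is relatively LUR and has bounded remainders.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i)$\Rightarrow$(ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(iv) by Theorems~\ref{T:noQC} and~\ref{T:nonLUR}. Under (iv), the closed set $C$ contains a ball of $Y$, so $Y$ is closed. To obtain (i), compose the extension from Theorem~\ref{T:ext}(c) with the projection.
\end{proof}

By Theorem~\ref{T:charLUR}, the projection is not needed when $C$ is bounded. For unbounded sets, some assumption on the position of $Y$ in $X$ is unavoidable.

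\begin{example}
Let $X=\ell_\infty\times\R$ and $Y=c_0\times\R$. Let $|\cdot|$ be an equivalent LUR norm on $c_0$; every separable Banach space has one \cite[Chapter~II]{DGZ}. Let $C\subset Y$ be the epigraph of the continuous convex function $\Phi(u)=|u|^2+\sum_nu(n)^{2n}$ on $c_0$. We show that $C$ satisfies (iv) but not (iii).

Suppose that $\delta_C(y,\epsilon)=0$. By \eqref{E:depth}, $y$ is a boundary point $(u,\Phi(u))$, and it lies in arbitrarily shallow slices together with points $z_k=(u_k,s_k)$ at distance at least $\epsilon$ from $y$. Shortening the chords, we may assume that $\|z_k-y\|$ is a positive constant, so small that $\Phi$ is Lipschitz on a ball centered at $u$ which contains all $u_k$. Then $\frac12(\Phi(u)+s_k)-\Phi(\frac{u+u_k}2)\to0$. Hence $s_k-\Phi(u_k)\to0$ and $\frac12(|u|^2+|u_k|^2)-|\frac{u+u_k}2|^2\to0$. So $z_k\to y$, a contradiction. Thus $C$ is relatively LUR.

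Next, let $x=(u_0,s_0)\in Y\setminus C$. Each $(u,s)\in V(x)$ satisfies
$$
\Phi(u_0+\lambda(u-u_0))>s_0+\lambda(s-s_0),\qquad 0<\lambda<1.
$$
For $\lambda=1/2$ this gives $(|u|-|u_0|)^2<2(\Phi(u_0)-s_0)$, which bounds $u$. A small fixed $\lambda$ then bounds $s$, by continuity of $\Phi$ at $u_0$. So $C$ has bounded remainders.

Finally, apply Lemma~\ref{L:main} with $\phi(u,s)=s$, $x_n=(2e_n,0)$, $z_n=(2e_n,\Phi(2e_n))$ and $a_n=n$, where $e_n$ are the unit vectors. Suppose that the resulting Lipschitz function has an upper semicontinuous QC extension $F$ to $X$. The open convex sets $W_n=\{u\in\ell_\infty:F(u,0)<n\}$, $n\in M$, contain $0$ and increase to $\ell_\infty$, and $2e_n\notin W_n$. Take $k_n\in\ell_\infty^*$ with $k_n<1=k_n(2e_n)$ on $W_n$. Then $\{k_n\}_{n\in M}$ is weak$^*$ null. By Phillips' lemma \cite[Chapter~VII]{Di}, every such sequence satisfies $\sum_j|k_n(e_j)|\to0$, which is a contradiction.
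\end{example}

\begin{theorem}[Arbitrary continuous QC functions]\label{T:charall}
\
\begin{enumerate}[(a)]
\item ``Continuous QC extends to continuous QC'' if and only if $C$ is finite-dimensional, relatively rotund, and has no asymptotic directions.
\item Let $C$ be complete or have nonempty relative interior. Then ``continuous QC extends to QC'' if and only if $C$ is boundedly compact and has bounded remainders. In particular, this property fails for every infinite-dimensional convex body.
\end{enumerate}
\end{theorem}

\begin{proof}
On a boundedly compact set, continuous functions are bounded on bounded sets. So (b) follows from Theorems~\ref{T:compact} and~\ref{T:charQC}. The extension property in (a) implies that $C$ is relatively LUR (Theorem~\ref{T:nonLUR}). Then $\mathrm{int}_YC\ne\emptyset$, and $\dim Y<\infty$ by Theorem~\ref{T:compact}. For finite-dimensional $C$, (a) is \cite[Theorem~9.6]{DV}; it also follows from Theorem~\ref{T:charC} and Lemma~\ref{L:rem}(b).
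\end{proof}

\begin{remark}\label{R:usc}
Theorem~8.2 of \cite{DV}, and with it the implications (v)$\Rightarrow$(ii) and (v)$\Rightarrow$(iv) of \cite[Theorem~9.7]{DV}, assert that {\em upper} semicontinuous QC extensions exist from every finite-dimensional convex body without asymptotic directions. By Theorem~\ref{T:nonLUR}, this fails for a square. In fact, the function in the proof of \cite[Theorem~3.2]{DV} is already a counterexample, since that proof uses only upper semicontinuity of the extension. By Theorem~\ref{T:charQC} and Lemma~\ref{L:rem}(b), these statements become true when ``upper'' is replaced by ``lower''. In particular, the results quoted in Theorem~\ref{T:old}(d) are not affected.
\end{remark}

\begin{thebibliography}{WW}

\bibitem{AL} D.~Amir and J.~Lindenstrauss,
{\em The structure of weakly compact sets in Banach spaces},
Ann. of Math. \textbf{88} (1968), 35--46.

\bibitem{BR} M.V.~Balashov and D.~Repov\v{s},
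{\em Uniform convexity and the splitting problem for selections},
J. Math. Anal. Appl. \textbf{360} (2009), 307--316.

\bibitem{DVsub} C.A.~De Bernardi and L.~Vesel\'y,
{\em Extendability of continuous quasiconvex functions from subspaces},
J. Math. Anal. Appl. \textbf{526} (2023), Paper No. 127277.

\bibitem{DVex} C.A.~De Bernardi and L.~Vesel\'y,
{\em Rotundity properties, and non-extendability of Lipschitz quasiconvex functions},
J. Convex Anal. \textbf{30} (2023), 329--342.

\bibitem{DVuc} C.A.~De Bernardi and L.~Vesel\'y,
{\em On extension of uniformly continuous quasiconvex functions},
Proc. Amer. Math. Soc. \textbf{151} (2023), 1705--1716.

\bibitem{DVmod} C.A.~De Bernardi and L.~Vesel\'y,
{\em Moduli of uniform convexity for convex sets},
Arch. Math. \textbf{123} (2024), 413--422.

\bibitem{DVloc} C.A.~De Bernardi and L.~Vesel\'y,
{\em Moduli of local uniform rotundity for convex bodies},
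Can. Math. Bull. \textbf{68} (2025), 1251--1261.

\bibitem{DV} C.A.~De Bernardi and L.~Vesel\'y,
{\em Extendability of quasiconvex functions in finite-dimensional normed spaces},
arXiv:2603.05206 (2026); listed there as {\em Extending quasiconvex functions from uniformly convex sets}.

\bibitem{DGZ} R.~Deville, G.~Godefroy and V.~Zizler,
{\em Smoothness and Renormings in Banach Spaces},
Longman, Harlow, 1993.

\bibitem{Di} J.~Diestel,
{\em Sequences and Series in Banach Spaces},
Graduate Texts in Mathematics 92, Springer, New York, 1984.

\bibitem{DF} B.~Drinovec Drnov\v{s}ek and F.~Forstneri\v{c},
{\em Proper holomorphic maps in Euclidean spaces avoiding unbounded convex sets},
arXiv:2301.01268 (2023).

\bibitem{GK} D.~Gale and V.~Klee,
{\em Continuous convex sets},
Math. Scand. \textbf{7} (1959), 379--391.

\bibitem{Ha} O.~Hanner,
{\em On the uniform convexity of $L^p$ and $l^p$},
Ark. Mat. \textbf{3} (1956), 239--244.

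\bibitem{Ja} R.C.~James,
{\em Weakly compact sets},
Trans. Amer. Math. Soc. \textbf{113} (1964), 129--140.

\bibitem{No} G.~Nordlander,
{\em The modulus of convexity in normed linear spaces},
Ark. Mat. \textbf{4} (1960), 15--17.

\bibitem{Pe} J.-P.~Penot,
{\em What is quasiconvex analysis?},
Optimization \textbf{47} (2000), 35--110.

\end{thebibliography}
\end{document}
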